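# Spiral wave chimeras in a locally coupled reaction-diffusion system: persistence, core size and thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spiral wave chimera (SWC) is a rotating wave whose arms are synchronized and whose core is not. For reaction-diffusion (RD) systems with purely local coupling, the evidence for such states has been numerical. Here we prove that they occur in the three-component FitzHugh-Nagumo system with one diffusing species, when the inhibition is strong. Just above an explicit onset, generic solutions starting in an open set of point-symmetric data keep a coherent rotating wave and an incoherent core for all time. The core radius grows as the square root of the distance from onset. Farther from onset, we prove that the system follows two amplitude equations for arbitrarily long finite times. These give the profile of the chimera, its stability under symmetric perturbations, and a sharp threshold beyond which the core expands over the whole medium. Neither phase reduction nor adiabatic elimination of the diffusing species is used.

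## I. Introduction

Identical oscillators can split into a synchronized and a desynchronized group, a pattern known as a chimera state [1,2]. Its best-known planar form is the SWC, found by Kuramoto and Shima [3,4] and later realized with chemical oscillators [5].

Most SWC theory concerns phase oscillators. Shima and Kuramoto [4] eliminated a fast diffusing species and derived a self-consistency equation. Martens, Laing and Strogatz [6] solved it by a formal expansion in the phase lag. Later work treated the stability and motion of these states through the Ott-Antonsen equation [7,8]. Existence theorems are available for ordinary spirals, with local [9] or nonlocal [10] coupling, and for discontinuous stationary patterns of systems with non-diffusing components [11].

Li and Dierckx [12] found numerically that SWCs survive when the diffusing species is not fast. Li, He, Li, Yang and Wang [13] mapped these states in parameter space, explained the core by a phenomenological locking argument, and described core breakup and core expansion. To our knowledge, no proof shows that an RD system sustains an SWC. Three questions therefore remain. (1) Does the chimera persist in the partial differential equations, or is it a transient or a grid effect? (2) What fixes its onset and its core size? (3) When does the core expand? We answer them for the model of Refs. [12,13] in the regime of strong inhibition.

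Section II introduces the model. Section III states the persistence theorem, and Sec. IV proves it. Section V follows the chimera up to core expansion. Section VI compares the results with the published simulations and lists their limits.

## II. Model and analytical methods

The model is

$$u_t=\phi(au-\alpha u^3-bv-cw),\quad v_t=\phi\epsilon_1(u-v),\quad w_t=\phi\epsilon_2(u-w)+D_w\Delta w, \tag{1}$$

with positive parameters, on a disk, with no flux of $w$. Every sufficiently large cube centered at $u=v=w=0$ is invariant. Bounded data thus give unique global solutions, which depend continuously on the data in the supremum norm. Define

$$p=\frac{\epsilon_1b}{\epsilon_1b+\epsilon_2c},\quad q=1-p,\quad \gamma=a-p\epsilon_1-q\epsilon_2,\quad \mu=\frac{a-\epsilon_1}{\gamma},\quad \Omega=\frac{2\sqrt{\epsilon_1b+\epsilon_2c}}{\gamma}. \tag{2}$$

We assume $\gamma>0$, and we exclude a 1:3 resonance by assuming $p\ne1/9$. *Strong inhibition* means that $b$ and $c$ are large at a fixed ratio, so that $\Omega$ is large.

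Measure time in units of $2/(\phi\gamma)$, length in units of $\sqrt{qD_w/(\phi\gamma)}$, and concentrations in units of $\sqrt{\gamma/(3\alpha)}$. Multiply $a,b,c,\epsilon_1,\epsilon_2$ by $2/\gamma$ and keep their names. Put $\omega=\sqrt p\,\Omega$, $\nu=\sqrt q\,\Omega$, $y=bv/\omega$ and $z=cw/\nu$. Then $X=(u,y,z)$ obeys

$$u_t=au-\tfrac23u^3-\omega y-\nu z,\qquad y_t=\omega u-\epsilon_1y,\qquad z_t=\nu u-\epsilon_2z+\tfrac2q\Delta z, \tag{3}$$

with $a-p\epsilon_1-q\epsilon_2=2$ and $a-\epsilon_1=2\mu$.

The disk $\mathbb D$ has radius $L$ and polar coordinates $(r,\theta)$. Let $\Delta_1=\partial_r^2+r^{-1}\partial_r-r^{-2}$, with $f(0)=f'(L)=0$. The lowest eigenvalue of $-\Delta_1$ is $\lambda=(1.841\ldots/L)^2$, and we assume $\lambda<1$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\mathbb D)$, $H^{-1}$ for the dual of $H^1(\mathbb D)$, and $\sigma_\pm=\max(\pm\sigma,0)$. In spaces such as $L^2H^1$, the first symbol refers to time.

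The large terms of Eq. (3) form $\Omega JX$ with $J$ antisymmetric. The vectors

$$\mathbf e=(1,-i\sqrt p,-i\sqrt q),\qquad \mathbf e_0=(0,\sqrt q,-\sqrt p)$$

satisfy $J\mathbf e=i\mathbf e$ and $J\mathbf e_0=0$. The large terms cancel in the energy balance

$$\tfrac12\partial_t|X|^2=au^2-\tfrac23u^4-\epsilon_1y^2-\epsilon_2z^2+\tfrac1q\Delta z^2-\tfrac2q|\nabla z|^2. \tag{4}$$

For data with $\sup|X|\le M$, Eq. (4) and the inequality $\|z\|_{L^4}^2\le C\|z\|\|z\|_{H^1}$ give

$$\|X(t)\|^2+\int_t^{t+1}\left(\|u\|_{L^4}^4+\|z\|_{H^1}^2+\|z\|_{L^4}^4\right)\le C, \tag{5}$$

uniformly in $t\ge0$ and $\Omega\ge1$. Young's inequality also gives $(\partial_t+2\epsilon_1)(u^2+y^2)\le C(1+|\Omega z|^{4/3})$ pointwise. Integrating in time and taking the $L^2$ norm yields

$$\|y(t)\|_{L^4}\le C\Omega^{2/3}. \tag{6}$$

To measure incoherence, we compare each oscillator with its neighbors. Set

$$S=(1-\ell^2\Delta)^{-1},\quad \ell=\Omega^{-3/4},\qquad \bar u=Su,\quad \tilde u=u-\bar u,$$

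with the Neumann Laplacian. The operator $S$ averages over the vanishing distance $\ell$ and is a contraction on every Lebesgue space. A region is *coherent* if $\tilde u$ tends to zero there as $\Omega\to\infty$, and *incoherent* if $\tilde u$ stays of order one.

## III. Spiral wave chimeras and their properties

Let $f_0$ be the Ginzburg-Landau vortex profile, which solves $\Delta_1f_0+(1-f_0^2)f_0=0$. It is increasing, with $f_0\le1$ and $f_0'(0)>0$ (the case $\mu=0$ of Sec. V A). Put $A_0=f_0e^{i\theta}$. We measure the distance from an ordinary one-armed wave by

$$h(X)=\tfrac14\min_\psi\|X-2\,\mathrm{Re}(e^{i\psi}A_0\mathbf e)\|^2 .$$

A state is *odd* if $X(-x)=-X(x)$. Equation (3) preserves this symmetry, which holds the core at the center.

**Theorem 1.** *There are constants $\eta,\mu_0,C>0$, depending only on $L$, with the following property. Fix $M>2$, $\delta>0$, a measurable set $E\subset\mathbb D$, and a compact set $\mathcal P$ of admissible parameters $(\epsilon_1,\epsilon_2,p)$ on which $\mu\le\mu_0$. Let $\mathcal U$ be the open set of odd continuous data with $\sup|X|<M$ and $h(X)<\eta$. For all sufficiently large $\Omega$, all parameters in $\mathcal P$ and all data in $\mathcal U$, statements (a)–(c) hold.*

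*(a) The wave persists: $h(X(t))<2\eta$ for all $t\ge0$.*

*(b) The local mean and the diffusing species rotate. With $\Theta=\theta+\Omega t'+\psi$,*

$$\limsup_{t\to\infty}\min_\psi\int_t^{t+1}\left(\|\bar u-2f_0\cos\Theta\|^2+\|z-2\sqrt qf_0\sin\Theta\|^2\right)dt'\le C\mu_+^2+\delta .$$

*(c) Incoherence is confined to the core:*

$$\limsup_{t\to\infty}\int_t^{t+1}\!\!\int_E\tilde u^2\le2\int_E\left[\mu-2(1-C\mu_+)f_0^2\right]_++\delta .$$

*(d) Moreover, for generic data in $\mathcal U$ (a countable intersection of dense open sets), the core is incoherent:*

$$\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_E\tilde u^2\ge\int_E\left[\mu-2(1+C\mu_+)f_0^2\right]-\delta .$$

For $\mu\le0$ the whole disk is coherent. For small $\mu>0$, both brackets change sign at

$$r_c=\frac{\sqrt{\mu/2}}{f_0'(0)}\,[1+O(\mu)]. \tag{7}$$

Taking for $E$ a smaller disk in (d), and the exterior of a larger disk in (c), shows that the solution is an SWC. The onset is therefore at $a=\epsilon_1$, and the radius grows as $\sqrt{a-\epsilon_1}$. By Eq. (5), $(1-S)z=O(\ell)$ in mean square, so the diffusing species has no incoherent core.

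The theorem concerns Eq. (1) itself, at fixed finite $\Omega$ and for infinite time. Because it is uniform on $\mathcal P$, it covers an open set of reaction parameters.

## IV. Mechanism analysis and proof

Two effects produce the chimera. The collective wave, of frequency $\Omega$, suppresses individual oscillations, of frequency $\omega$, wherever it is strong. Where it is weak, the local dynamics expands area and neighbors cannot stay together.

### A. Suppression of incoherence in the arms

The suppression of one oscillation by another is the classical asynchronous quenching [14]. We derive it by fast averaging in the spirit of Ref. [15], with no assumption on the fine structure of the solution.

We use the fundamental theorem on Young measures [16]. An $L^2$-bounded sequence has a subsequence with a limiting distribution of values at almost every point. A Carathéodory function of the sequence converges weakly to its mean under this distribution if it is equi-integrable. If it is nonnegative, that mean bounds its lower limit from below.

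**Lemma 1.** *Let $\Omega\to\infty$ along a sequence, with parameters converging in $\mathcal P$. Let $X$ be arbitrary time translates of solutions with data bounded by $M$, all defined on a bounded interval $I$. Along a subsequence there are a complex field $A$ and a real field $n$ in $L^\infty L^2\cap L^2H^1$, and a field $m\ge0$ in $L^2L^2$, with the following properties.*

*With $X^c=(u^c,y^c,z^c)=2\,\mathrm{Re}(Ae^{i\Omega t}\mathbf e)+n\mathbf e_0$, both $\bar u-u^c$ and $z-z^c$ tend to zero in $L^2L^2$. Against test functions that are smooth up to $\partial\mathbb D$ and compactly supported in time,*

$$\tilde u^2\to2m,\qquad u^2\to2|A|^2+2m,\qquad |X|^2\to4|A|^2+4m+n^2, \tag{8}$$

*and the first two limits also hold weakly in $L^2L^2$. In the weak sense, with no-flux conditions on $A$ and $n$,*

$$A_t=\Delta A+(1-|A|^2-2m)A, \tag{9}$$

$$m_t\le2(\mu-2|A|^2-m)m, \tag{10}$$

$$n_t=\tfrac{2p}q\Delta n-(q\epsilon_1+p\epsilon_2)n. \tag{11}$$

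*Proof. Step 1: the collective part.* Write $X=2\,\mathrm{Re}(A_\Omega e^{i\Omega t}\mathbf e)+n_\Omega\mathbf e_0$, where

$$A_\Omega=\tfrac12e^{-i\Omega t}(u+i\sqrt p\,y+i\sqrt q\,z),\qquad n_\Omega=\sqrt q\,y-\sqrt p\,z .$$

The large terms cancel in $\partial_tA_\Omega$ and $\partial_tn_\Omega$, so by Eq. (5) these are bounded in $L^{4/3}H^{-1}$. By Arzelà-Ascoli, a subsequence has $A_\Omega\to A$ and $n_\Omega\to n$ in $C(\bar I;H^{-1})$.

Hence $Xe^{-i\Omega t}\rightharpoonup A\mathbf e$ and $X\rightharpoonup n\mathbf e_0$. Since $z$ is bounded in $L^2H^1$, both $A$ and $n$ lie in $L^2H^1$. Interpolation between $H^1$ and $H^{-1}$ gives $z-z^c\to0$ in $L^2L^2$.

*Step 2: the local mean.* Let $\Pi$ project onto the Neumann modes with eigenvalue above $\Lambda$. By Eq. (3),

$$\frac d{dt}(\Pi Su,\Pi Sz)=\nu\|\Pi Su\|^2+\left(\Pi Su,(\tfrac2q\Delta-\epsilon_2)\Pi Sz\right)+\left(au-\tfrac23u^3-\omega y-\nu z,\Pi S^2z\right).$$

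We have $\|\Delta Sz\|\le\ell^{-1}\|\nabla z\|$ and $\|\Pi z\|\le\Lambda^{-1/2}\|\nabla z\|$. Also $\Pi S^2z$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^4L^4$. Integrating and dividing by $\nu$ gives

$$\int_I\|\Pi\bar u\|^2\le C(\Omega^{-1/4}+\Lambda^{-1/2}).$$

The finitely many other modes converge by Step 1. Letting $\Omega\to\infty$ and then $\Lambda\to\infty$ shows that $\bar u-u^c\to0$ in $L^2L^2$.

*Step 3: the individual part.* Put $B=\frac12e^{-i\omega t}(1-S)(u+iy)$, so that $\tilde u=2\,\mathrm{Re}(Be^{i\omega t})$. Then

$$B_t=\tfrac12e^{-i\omega t}(1-S)\left(au-\tfrac23u^3-i\epsilon_1y-\nu z\right).$$

Since $\|(1-S)z\|\le\ell\|\nabla z\|$, this is $O(\Omega^{1/4})$ in $L^{4/3}L^{4/3}$.

Consider integers $(j,l)\ne(0,0)$ with $j+l$ even and $|j|+|l|\le4$. Because $p\ne1/9$, the frequency $j\Omega+l\omega$ is of exact order $\Omega$. Integration by parts in time gives $\Phi(B)e^{i(j\Omega+l\omega)t}\rightharpoonup0$ for every $\Phi\in C_c^1(\mathbb C)$. Under the Young measure of $(B,e^{i\Omega t},e^{i\omega t})$, these harmonics therefore have zero mean conditionally on $B$.

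Let $m$ be the mean of $|B|^2$. By Step 2, $u=2\,\mathrm{Re}(Ae^{i\Omega t}+Be^{i\omega t})+o(1)$ in $L^2L^2$, and both $u$ and $\tilde u$ are bounded in $L^4L^4$. Expanding the powers gives the first two limits in Eq. (8), together with

$$u^3e^{-i\Omega t}\rightharpoonup3(|A|^2+2m)A,\qquad \liminf u^4\ge6(|A|^4+4|A|^2m+m^2). \tag{12}$$

The inequality holds against nonnegative test functions. It uses that the mean of $|B|^4$ is at least $m^2$, and it shows $m\in L^2L^2$. Passing to the limit in the equations for $A_\Omega$ and $n_\Omega$ gives Eqs. (9) and (11).

*Step 4: the energy.* Step 1 gives $z^2\to2q|A|^2+pn^2$ and $yz\to\sqrt{pq}\,(2|A|^2-n^2)$. Divide the identity

$$(uy)_t=\omega(u^2-y^2)-\nu yz+(a-\epsilon_1)uy-\tfrac23u^3y$$

by $\omega$. The last term then tends to zero by Eqs. (5) and (6). Hence $y^2\to2p|A|^2+qn^2+2m$, which completes Eq. (8).

From $|\nabla z|^2\ge2\nabla z\cdot\nabla z^c-|\nabla z^c|^2$ we get $\liminf|\nabla z|^2\ge2q|\nabla A|^2+p|\nabla n|^2$. Equation (4) therefore yields

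$$\begin{aligned}\partial_t(2|A|^2+2m+\tfrac12n^2)\le{}&4|A|^2+4\mu m-(q\epsilon_1+p\epsilon_2)n^2-4(|A|^4+4|A|^2m+m^2)\\&+\Delta(2|A|^2+\tfrac pqn^2)-4|\nabla A|^2-\tfrac{2p}q|\nabla n|^2 .\end{aligned}$$

Since $A\in L^2H^1\cap L^4L^4$ and $m\in L^2L^2$, Eqs. (9) and (11) give exact balances for $2|A|^2$ and $n^2/2$. Subtracting them leaves Eq. (10). ∎

### B. Area expansion in the core

Kuramoto and Shima [3] noted that the oscillator at a spiral tip is unforced and may be unstable. The next lemma is a nonlinear version of that observation. It is stated in the original units and does not need strong inhibition.

**Lemma 2.** *Fix any positive parameters in Eq. (1) and a measurable set $E$. For generic odd continuous data,*

$$\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_Eu^2\ge\frac{a-\epsilon_1}{3\alpha}|E|. \tag{13}$$

*Proof.* Let $G_j$ be the set of data for which, at some $T>j$, the average exceeds the right side minus $1/j$. This set is open, so it suffices to prove it dense.

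Given $(u_0,v_0,w_0)$ and $\varepsilon>0$, consider the odd data

$$\left(u_0+\varepsilon\zeta(kx_1),\ v_0+\varepsilon\zeta(kx_2),\ w_0\right),\qquad \zeta(s)=\tfrac2\pi\arcsin(\sin s).$$

The solutions $(u^k,v^k,w^k)$ stay in one invariant cube $[-M_1,M_1]^3$. Fix $T$. By parabolic regularity, a subsequence of $w^k$ converges uniformly on $\bar{\mathbb D}\times[0,T]$ to some $w^*$.

Let $\Psi_x^t$ be the flow of the $(u,v)$ equations driven by $w^*(x,t)$, and let $u^*$ be its first component. This flow is injective and maps $[-M_1,M_1]^2$ into itself. Its Jacobian is $\exp\int_0^t\phi(a-\epsilon_1-3\alpha u^{*2})$.

Let $\langle\cdot\rangle_x$ average over starting points in the square of side $2\varepsilon$ centered at $(u_0(x),v_0(x))$. The mean Jacobian is at most $M_1^2/\varepsilon^2$, so Jensen's inequality gives

$$\frac1T\int_0^T\langle u^{*2}\rangle_x\,dt\ge\frac{a-\epsilon_1}{3\alpha}-\frac{2\ln(M_1/\varepsilon)}{3\alpha\phi T}.$$

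By Gronwall's inequality, $(u^k,v^k)$ differs from the image of its data under $\Psi_x^t$ by $o(1)$, uniformly. The periodic function $\zeta$ has uniformly distributed values in $[-1,1]$. Hence $\int_0^T\!\int_E(u^k)^2\to\int_0^T\!\int_E\langle u^{*2}\rangle_x$. Choosing $T$ large and then $k$ large puts the perturbed data in $G_j$. ∎

In the units of Eq. (3), the right side of Eq. (13) is $\mu|E|$.

### C. Proof of Theorem 1

*Coercivity.* For odd $\xi\in H^1$, set $P=\mathrm{Re}(\overline{A_0}\xi)$ and

$$Q(\xi)=\int|\nabla\xi|^2-(1-f_0^2)|\xi|^2+2P^2 .$$

Only angular modes $e^{ij\theta}$ with odd $j$ occur, and $f_0$ is a positive null function of $-\Delta_1-(1-f_0^2)$. The first two terms thus have a nonnegative integral, which vanishes only for $\xi=f_0(c_1e^{i\theta}+c_2e^{-i\theta})$. The condition $P=0$ then forces $\xi\in i\mathbb RA_0$. By compactness of $H^1\subset L^2$, there is $\kappa>0$ such that $Q(\xi)\ge\kappa\|\xi\|_{H^1}^2$ whenever $\mathrm{Im}(\xi,A_0)=0$.

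*A differential inequality.* Take a limit from Lemma 1 with $A$ odd. Put $\psi=\arg(A,A_0)$, $\xi=e^{-i\psi}A-A_0$ and $d=\|\xi\|$. Then $\mathrm{Im}(\xi,A_0)=0$. Since

$$h(X)=\tfrac14\|X\|^2+\|A_0\|^2-2|(A_\Omega,A_0)|, \tag{14}$$

Eq. (8) shows that $h(X(t))$ tends, as a distribution, to $H=d^2+\int m+\frac14\|n\|^2$. While $d<\|A_0\|$, Eq. (9) gives

$$(d^2)'=-2Q(\xi)-\int\left[6P|\xi|^2+2|\xi|^4+4m(P+|\xi|^2)\right]. \tag{15}$$

Add the integral of Eq. (10). The terms coupling $m$ to $A$ and $\xi$ combine into

$$-4m(|A|^2+P+|\xi|^2)=-4m\left|A_0+\tfrac32\xi\right|^2+m|\xi|^2\le m^2+\tfrac14|\xi|^4 .$$

The cubic term satisfies $\int|\xi|^3\le Cd\|\xi\|_{H^1}^2$. For $\mu\le\frac12$ we have $q\epsilon_1=2-2\mu+q\epsilon_2\ge1$, so $(\|n\|^2)'\le-2\|n\|^2$. Thus there are $\eta,\kappa_1>0$, depending only on $L$, such that while $H\le2\eta$,

$$H'\le-\kappa d^2-\int m^2-\tfrac12\|n\|^2+2\mu_+\!\int m\le-\kappa_1H^2+2\mu_+H .$$

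Set $\mu_0=\min(\frac12,\frac14\kappa_1\eta)$. Then

$$H'\le-\tfrac12\kappa_1\eta^2\quad\text{while}\quad\eta\le H\le2\eta. \tag{16}$$

*Part (a).* By Eqs. (4) and (5), $(\|X\|^2)'\le C$. By Step 1, $(A_\Omega,A_0)$ is uniformly Hölder continuous with exponent $1/4$. Equation (14) then gives $h(X(t+s))\le h(X(t))+Cs^{1/4}$ for $0\le s\le1$. Fix $\tau\in(0,1)$ with $C\tau^{1/4}<\eta$.

Suppose (a) fails along a sequence $\Omega\to\infty$. The first time at which $h=2\eta$ exceeds $\tau$. Translate that time to $\tau$ and apply Lemma 1 on $(0,\tau)$. The limit satisfies

$$2\eta-C(\tau-t)^{1/4}\le H(t)\le2\eta .$$

Equation (16) gives $H(t)\le2\eta-\frac12\kappa_1\eta^2t$, which is a contradiction near $t=\tau$.

*Parts (b)–(d).* Take any sequence with $\Omega\to\infty$, translated by times tending to infinity. A diagonal argument gives a limit defined for all $t\in\mathbb R$, with $H\le2\eta$. We draw four consequences.

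1. Equation (11) forces $n=0$.
2. Averages of $m$ over disks obey $m'\le2(\mu_+-m)m$, by Eq. (10) and Jensen's inequality. Comparison from the infinite past gives $m\le\mu_+$.
3. By Kato's inequality, $|A|_t\le\Delta|A|+|A|-|A|^3$. The same comparison gives $|A|\le1$.
4. Equation (15) gives $(d^2)'\le-\kappa d^2+C\mu_+d$, and hence $d\le C\mu_+$.

Fix $t_0$ and let $\hat\xi=e^{-i\psi(t_0-1)}A-A_0$. Then $|\hat\xi_t-\Delta\hat\xi|\le C(|\hat\xi|+\mu_+)$. Parabolic regularity gives $\|\hat\xi\|_{C^1(\bar{\mathbb D})}\le C\mu_+$ on $[t_0,t_0+1]$. Since $\hat\xi$ is odd, $|\hat\xi|\le C\mu_+r\le C'\mu_+f_0$. After renaming the constant,

$$(1-C\mu_+)f_0^2\le|A|^2\le(1+C\mu_+)f_0^2. \tag{17}$$

Inserting Eq. (17) into Eq. (10), and repeating the comparison on shrinking disks, gives $m\le[\mu-2(1-C\mu_+)f_0^2]_+$.

The sequence was arbitrary. Lemma 1 therefore yields (b) and (c) for all large $\Omega$, and also

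$$\limsup_{t\to\infty}\int_t^{t+1}\!\!\int_E(u^2-\tilde u^2)\le2(1+C\mu_+)\int_Ef_0^2+\delta .$$

Combining this bound with Lemma 2 proves (d). ∎

## V. Transition from spiral wave chimeras to the incoherent state

We now allow any $\mu>0$. Call a family of phase fields $\vartheta=\vartheta_\Omega(x)$ *finely mixed* if $\Omega\|e^{il\vartheta}\|_{H^{-1}}\to0$ for $l=1,2,3$. An example is $\vartheta=\Omega^2x_1$. With $\mathbf e_1=(1,-i,0)$, define

$$X[A,\rho]=2\,\mathrm{Re}\left(Ae^{i\Omega t}\mathbf e+\rho e^{i(\omega t+\vartheta)}\mathbf e_1\right).$$

For such states Eq. (10) becomes an equality with $m=\rho^2$, as Lemma 3 will show. The amplitude equations are

$$A_t=\Delta A+(1-|A|^2-2\rho^2)A,\qquad \rho_t=(\mu-2|A|^2-\rho^2)\rho. \tag{18}$$

They have steady states $A=f(r)e^{i\theta}$, $\rho^2=(\mu-2f^2)_+$, where

$$\Delta_1f+g_\mu(f)f=0,\qquad g_\mu(f)=1-f^2-2(\mu-2f^2)_+. \tag{19}$$

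Let $f_\mu$ be the largest solution with values in $[0,1]$, and let $(A_\mu,\rho_\mu)$ be the corresponding state.

**Theorem 2.** *There is a threshold $\mu_c(L)$, with $\frac12(1-\lambda)\le\mu_c\le2(1-\lambda)$ and $\liminf_{L\to\infty}\mu_c\ge1$, for which the following hold.*

*(a) For $0<\mu<\mu_c$, the profile $f_\mu$ is strictly increasing, and $\rho_\mu>0$ exactly on a disk $r<r_c(\mu)<L$. The radius $r_c$ increases strictly with $\mu$. For $\mu>\mu_c$, $f_\mu=0$ and $\rho_\mu=\sqrt\mu$.*

*(b) Start Eq. (3) from $X[A_0,\rho_0]$, an ordinary wave plus finely mixed disorder of constant amplitude $\rho_0>0$. Then*

$$\lim_{t\to\infty}\limsup_{\Omega\to\infty}\|X(t)-X[A_\mu,\rho_\mu](t)\|=0 .$$

*This holds for almost every $\mu\in(0,\mu_c)$ if $\rho_0$ is small enough, and for every $\mu>\mu_c$ with any $\rho_0$.*

*(c) Every $\mu\in(0,1)$ with $(1-\mu^2)L^2\ge400(2+\ln L)$ lies below $\mu_c$. For almost every such $\mu$, the state $(A_\mu,\rho_\mu)$ is Lyapunov stable under Eq. (18), up to a constant phase. Perturbations are measured by $(A,\rho^2)\in H^1\times L^2$, with $A$ odd and $\rho$ even.*

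Below $\mu_c$, weak disorder thus turns an ordinary wave into the chimera

$$u\simeq2f_\mu(r)\cos(\theta+\Omega t)+2\sqrt{(\mu-2f_\mu^2)_+}\,\cos(\omega t+\vartheta(x)). \tag{20}$$

Above $\mu_c$, the core fills the disk and the oscillation of $w$ dies out.

### A. The chimera profile

We use monotone iteration [17]. For large $K$, the map

$$\mathcal Tf=(K-\Delta_1)^{-1}[Kf+g_\mu(f)f]$$

preserves order on functions with values in $[0,1]$, and $\mathcal T1\le1$. Hence $\mathcal T^j1$ decreases to $f_\mu$, which dominates every such function with $f\le\mathcal Tf$. In particular, $f_\mu$ is nonincreasing in $\mu$. Define $\mu_c=\sup\{\mu:f_\mu\ne0\}$.

If $1-2\mu>\lambda$, a small multiple of the first eigenfunction is a subsolution. Conversely, a positive solution requires $\lambda\le\max g_\mu\le1-\mu/2$. This gives the two bounds on $\mu_c$. The bound for large $L$ is proved in Sec. V D.

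If $(K-\Delta_1)f=k$ with $k\ge0$ nondecreasing, then

$$(K-\Delta_1+r^{-2})f'=k'+2f/r^3\ge0,\qquad f'(0)\ge0,\quad f'(L)=0 .$$

By the maximum principle, every iterate is nondecreasing. By its strong form, $f_\mu'>0$ on $(0,L)$ when $f_\mu\ne0$.

Let $0<\mu<\mu'<\mu_c$, and suppose $2f_\mu^2\le\mu$ everywhere. Then $f_\mu$ and $f_{\mu'}$ are positive null functions of $\Delta_1$ plus the potentials $1-2\mu+3f_\mu^2$ and $1-2\mu'+3f_{\mu'}^2$. The first potential is strictly larger, which is impossible. So $2f_\mu^2=\mu$ at exactly one $r_c\in(0,L)$. Monotonicity in $\mu$ completes part (a).

For the remaining parts we need the radial operators

$$\mathcal L_2=-\Delta_1-g_\mu(f_\mu),\qquad \mathcal L_1=\mathcal L_2-f_\mu\,g_\mu'(f_\mu).$$

The first is nonnegative, with kernel spanned by $f_\mu$. We claim that $\mathcal L_1>0$ for almost every $\mu\in(0,\mu_c)$.

Call $\mu$ *regular* if the monotone function $\mu\mapsto\int f_\mu$ is differentiable there, as it is almost everywhere. This use of monotonicity follows Struwe [18]. At a regular $\mu$, the profiles converge in $L^1$ as the parameter tends to $\mu$, and hence uniformly by elliptic bounds.

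The quotients $(f_{\mu-s}-f_\mu)/s\ge0$ are bounded in $L^1$ as $s\downarrow0$. They solve linear equations with bounded potentials and sources, which converge for $r\ne r_c$. By elliptic regularity, a subsequence tends to some $\varphi\ge0$ with

$$\mathcal L_1\varphi=2f_\mu\mathbf 1_{r<r_c}.$$

Testing with the positive first eigenfunction of $\mathcal L_1$ shows that its eigenvalue is positive.

### B. Validity of the amplitude equations

**Lemma 3.** *Let $(A,\rho)$ solve Eq. (18), with $A(0)\in C^2(\bar{\mathbb D})$ satisfying the no-flux condition and $\rho(0)\ge0$ Lipschitz. Let $\vartheta$ be finely mixed and $X(0)=X[A,\rho](0)$. Then $\|X(t)-X[A,\rho](t)\|\to0$ as $\Omega\to\infty$, for every $t$.*

*Proof.* On bounded time intervals, $A$ and $\rho$ are uniformly Lipschitz in $x$, and $A_t,\Delta A\in L^2L^2$. Let $Y=X-X[A,\rho]$. Let $\mathcal R$ be the right side of Eq. (3) evaluated on $X[A,\rho]$, minus $\partial_tX[A,\rho]$. Since $u^3$ is increasing,

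$$\|Y(t)\|^2\le2\int_0^te^{2a(t-s)}(\mathcal R,Y)\,ds. \tag{21}$$

The only term of $\mathcal R$ with a large coefficient is $2\nu\rho\cos(\omega t+\vartheta)$, in the third component. It tends to zero in $H^{-1}$, while $Y_3$ is bounded in $L^2H^1$. Its contribution therefore vanishes.

The rest of $\mathcal R$ is a sum of terms $R_{jl}\,e^{ij\Omega t+il(\omega t+\vartheta)}$ and their conjugates. The coefficients lie in $L^2L^2$ and do not depend on $\Omega$. The indices are

$$(j,l)=(1,0),\ (0,1),\ (3,0),\ (0,3),\ (2,\pm1),\ (1,\pm2).$$

Equations (18) state exactly that $R_{10}\cdot\bar{\mathbf e}=0$ and $R_{01}\cdot\bar{\mathbf e}_1=0$.

Let $\hat Y$ be a weak limit of $Ye^{-ij\Omega t-il(\omega t+\vartheta)}$, and divide the equation for $Y$ by $\Omega$.

- If $l=0$, the limit is $J\hat Y=ij\hat Y$. So $\hat Y$ is parallel to $\mathbf e$ for $j=1$, and zero for $j=3$.
- If $l\ne0$, mixing and the $H^1$ bound give $\hat Y_3=0$. The first two equations contain no spatial derivatives and may be multiplied by $e^{-il\vartheta}$. They give $i\varsigma\hat Y_1=-\sqrt p\,\hat Y_2$ and $i\varsigma\hat Y_2=\sqrt p\,\hat Y_1$, with $\varsigma=j+l\sqrt p$. Since $p\ne1/9$, we get $\hat Y=0$ except for $(0,1)$, where $\hat Y$ is parallel to $\mathbf e_1$.

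In every case $\hat Y$ is orthogonal to $R_{jl}$. The right side of Eq. (21) thus tends to zero. ∎

### C. Core formation and core expansion

By Lemma 3, part (b) reduces to the long-time behavior of Eq. (18) with $A=f(r,t)e^{i\theta}$, $0\le f\le1$, and $m=\rho^2>0$. Let $f^*$ and $f_*$ be the pointwise upper and lower limits of $f$ as $t\to\infty$. The logistic equation for $m$ gives

$$(\mu-2f^{*2})_+\le\liminf m\le\limsup m\le(\mu-2f_*^2)_+. \tag{22}$$

Write $(\partial_t+K-\Delta_1)f=(K+1-f^2-2m)f$. For large $K$, the right side increases with $f$ and decreases with $m$. Duhamel's formula and Fatou's lemma give $f^*\le\mathcal Tf^*$ and $f_*\ge\mathcal Tf_*$. Hence $f^*\le f_\mu$. For $\mu>\mu_c$ this proves $f\to0$ and $m\to\mu$.

Now let $\mu<\mu_c$ be regular. Take $\mu'$ slightly above $\mu$ and set

$$\beta^2=1-\tfrac23(\mu'-\mu),\qquad f^\flat=\beta f_{\mu'},\qquad m^\sharp=(\mu'-2f_{\mu'}^2)_++\tfrac12(1-\beta^2)f_{\mu'}^2 .$$

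Then $\min m^\sharp>0$, and substitution gives

$$\Delta_1f^\flat+\left(1-(f^\flat)^2-2m^\sharp\right)f^\flat=0,\qquad m^\sharp\ge\mu-2(f^\flat)^2 .$$

We have $f_0\ge f^\flat$. If $\rho_0^2\le\min m^\sharp$, the comparison principle for competitive systems gives $f\ge f^\flat$ and $m\le m^\sharp$ for all time.

Since $\mathcal Tf^\flat\ge f^\flat$, the iterates $\mathcal T^jf_*$ decrease to a solution $\hat f$ of Eq. (19) with $f^\flat\le\hat f\le f_*\le f_\mu$. As $\mu'\downarrow\mu$, $f^\flat\to f_\mu$ uniformly. The difference $f_\mu-\hat f$ thus solves a homogeneous linear equation whose potential tends, boundedly and almost everywhere, to that of $\mathcal L_1>0$.

It follows that $\hat f=f_\mu$ once $\mu'$ is close enough to $\mu$. Hence $f\to f_\mu$, and Eq. (22) gives $m\to\rho_\mu^2$. Dominated convergence completes part (b).

### D. Stability of the chimera

Put $\sigma=\mu-2|A|^2$. The functional

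$$\mathcal F=\mathcal E(A)+\int\left[\tfrac12(\rho^2-\sigma_+)^2+\sigma_-\rho^2\right],\qquad \mathcal E(A)=\int\left[|\nabla A|^2+\tfrac12(1-|A|^2)^2-\tfrac12\sigma_+^2\right]$$

satisfies $\mathcal F'=-2\|A_t\|^2-2\|\rho_t\|^2$ under Eq. (18). For stability it suffices to show that $\mathcal E$ has a nondegenerate local minimum on the circle $e^{i\psi}A_\mu$, among odd fields.

*The profile.* For $\mu<1$, the potential in $\mathcal E$ is at least $\frac12(1-\mu^2)(1-|A|^2)^2$. The trial field $\min(r,1)e^{i\theta}$ has $\mathcal E\le2\pi(\frac{13}{12}+\ln L)$. A minimizer of the form $f(r)e^{i\theta}$ can be chosen with $0\le f\le1$. It solves Eq. (19) and so lies below $f_\mu$. Therefore

$$\tfrac12(1-\mu^2)\int_0^L(1-f_\mu^2)^2r\,dr\le\tfrac{13}{12}+\ln L .$$

If $f_\mu(L/5)^2\le\frac12$, the left side is at least $(1-\mu^2)L^2/400$, contrary to the hypothesis of (c). The same argument works for slightly larger $\mu$. Hence $\mu<\mu_c$, and $\liminf_{L\to\infty}\mu_c\ge1$. Moreover, the annulus $r\ge L/5$ lies outside the core, and $2r^2f_\mu^2\ge3$ there.

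*The second variation.* Let $\mu$ be regular and write $f=f_\mu$. The potential is locally $C^{1,1}$, and it is twice differentiable at $A_\mu(x)$ except on the circle $r=r_c$. By dominated convergence and compactness of $H^1\subset L^4$, $\mathcal E$ has a second-order expansion at $A_\mu$ in $H^1$.

We split the quadratic term into angular modes and compare them with the translation mode, as Mironescu [19] did for the ordinary vortex. Perturbations $e^{i\theta}(U\cos j\theta-iV\sin j\theta)$ and their rotations contribute positive multiples of

$$Q_j(U,V)=(\mathcal L_1U,U)+(\mathcal L_2V,V)+\int\frac{j^2(U^2+V^2)-4jUV}{r^2}.$$

Odd fields involve only even $j$. For $j=0$ the perturbation is $e^{i\theta}(U+iV)$, and $Q_0\ge0$ vanishes only on the phase rotation. For $j\ge2$,

$$Q_j\ge Q_1+(j-1)^2\int(U^2+V^2)/r^2. \tag{23}$$

Equation (19) implies $(\mathcal L_1+r^{-2})f'=2f/r^3$ and $(\mathcal L_2+r^{-2})(f/r)=2f'/r^2$. For $U=f'U_1$ and $V=(f/r)V_1$ supported in $(0,L)$, integration by parts gives

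$$Q_1=\int\left[(f'U_1')^2+\frac{(fV_1')^2}{r^2}+\frac{2ff'}{r^3}(U_1-V_1)^2\right]\ge0 .$$

By density, $Q_1\ge0$ on pairs vanishing at $r=L$. It is also nonnegative on pairs supported in $r\ge L/5$. There $\mathcal L_1=\mathcal L_2+2f^2$, and $(2r^2f^2+1)U^2+V^2-4UV\ge0$.

Let $\chi=0$ for $r\le L/5$, and $\chi=\pi\ln(5r/L)/(2\ln5)$ for larger $r$. Then

$$Q_1(U,V)=Q_1(U\cos\chi,V\cos\chi)+Q_1(U\sin\chi,V\sin\chi)-\int\chi'^2(U^2+V^2).$$

The first two terms are nonnegative, and $|\chi'|<0.98/r$. Equation (23) gives $Q_j>0$ for $j\ge2$. The second variation is thus nonnegative, with only the phase rotation in its kernel. By compactness it is coercive on the complement. This completes the proof of Theorem 2. ∎

### E. The overall picture

| Range | State | Time range established |
|---|---|---|
| $\mu\le0$ | ordinary rotating wave | all time, at fixed large $\Omega$ |
| $0<\mu\le\mu_0$ | SWC, radius given by Eq. (7) | all time, at fixed large $\Omega$ |
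| almost every $\mu\in(0,\mu_c)$ | SWC given by Eq. (20) | any finite time, as $\Omega\to\infty$ |
| $\mu>\mu_c$ | core expansion to complete incoherence | any finite time, as $\Omega\to\infty$ |

In the original parameters, $1-\mu=q(\epsilon_1-\epsilon_2)/\gamma$. Every choice with $a>\epsilon_1>\epsilon_2$ therefore lies in the range $0<\mu<\mu_c$ on a large enough disk. Every choice with $\gamma>0$ and $2q(\epsilon_2-\epsilon_1)\ge a-\epsilon_1$ has $\mu\ge2$, and so lies in the range of core expansion.

## VI. Discussion and conclusion

Several published observations agree with these results. At $\epsilon_1=1$, Li and Dierckx [12] found smooth cores for $a\le1.0$ and chimeras from $a=1.1$, with a boundary almost independent of $\epsilon_2$. This matches the onset $a=\epsilon_1$. Reference [13] reports a smooth field $w$, arms that oscillate faster than an isolated unit, and a final state with $w\approx0$ after core expansion. All three features are derived here.

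The agreement is otherwise qualitative. The main example of Ref. [13] has $\Omega\approx1.3$, and core expansion was seen there at $\mu\approx0.94$. Only Lemma 2 is known to apply at those parameters. For $a=3.8$ it bounds the upper time average of $u^2$ below by $0.7$ on any given disk. A generic odd solution therefore cannot converge uniformly to a continuous rotating wave, since such a wave vanishes at the center.

The results have four limits.

1. The constant $\mu_0$ and the required size of $\Omega$ are not computed.
2. Stability is proved within the odd class, so drift of the core is not addressed.
3. On a fixed disk the arms become straight as $\Omega\to\infty$, as they do for vanishing phase lag in Ref. [6]. We do not calculate their curvature.
4. Core breakup and the shadowed spirals of Ref. [13] are not explained.

Within these limits, a local RD system with positive rate constants provably sustains a spiral wave chimera for all time. Its onset, core radius and expansion threshold follow from the reaction parameters and the size of the domain, with no input from simulation.
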